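\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{hyp}{Hypothesis}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title[Impulse control and local couplings]{Bounded densities in mean field games of impulse and singular control with local couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study mean field games in which Brownian players pay to jump and suffer a cost $f(m(t,x))$ from the density at their own position. The set of jumps is an arbitrary compact set and the jumps need not have a fixed cost, so that impulse control and singular control are treated together. We prove that there is a unique weak solution and that its density is bounded, uniformly in the horizon. This holds in every dimension, for every power $f(m)=m^\alpha$ and up to exponential growth. The proof uses the value function as a weight in entropy estimates. We also construct optimal trajectories when there is a fixed cost, identify the long time behavior, and obtain a rate of convergence as the fixed cost vanishes.
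\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{General introduction}
This paper deals with mean field games (MFG) in which the players move by paying for jumps and are sensitive to the congestion at their own position. MFG were introduced in \cite{LL,HMC}. When the players control their drift, such a local coupling leads to the system
\[
\begin{cases}
-\partial_t u-\nu\Delta u+H(x,\nabla u)=f(m(t,x)),\\
\partial_t m-\nu\Delta m-\operatorname{div}(mD_pH(x,\nabla u))=0 .
\end{cases}
\]
Its weak solutions are well understood \cite{Po,CGPT}, but their regularity is a harder matter. Suppose that $f(m)=m^\alpha$, that $H$ grows like $|p|^\gamma$ and that the dimension is $d\ge3$. Apart from special cases, such as $H=|p|^2/2$ \cite{CLLP} or $\gamma$ close to $1$, the published results require an upper bound on $\alpha$; see \cite{Go} for a recent account. For $\gamma\geq2$, the bound of Cirant and Goffi \cite{CG} is $\alpha<2/(d(\gamma-1)-2)$. It tends to $0$ as $\gamma\to\infty$, which is formally the case of singular control.

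The PDE theory of MFG of impulse control is due to Bertucci \cite{B1}, after his work on optimal stopping \cite{B0}. He introduced the variational formulation used below. He proved the existence of mixed equilibria, and their uniqueness for strictly monotone costs, under three restrictions: there are finitely many jumps, each of them has a fixed cost, and the coupling is regularizing and bounded. He also pointed out that, when every jump is allowed, the density may be no better than a measure. The stationary system with finitely many jumps is approximated in \cite{B2}, for couplings which are continuous on $L^2$. The master equation in a finite state space is studied in \cite{B3}, which reports that P.-L. Lions applied the same formulation to singular control in his lectures. Other works on MFG of impulse or singular control, such as \cite{FH,BCG,CDF,ALS,HSZ}, couple the players through moments or other nonlocal quantities. We know of no earlier existence or regularity theorem for the time dependent game with a local coupling.

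We remove the three restrictions, and we show that congestion makes the density bounded, with no relation between the growth of $f$ and the dimension.

\subsection{Impulse control problems}
We work on the torus $\T=\mathbb R^d/\mathbb Z^d$ and we fix $T,\nu>0$. We write
\[
Q=(0,T)\times\T,\qquad P_s=e^{\nu s\Delta},\qquad L=-\partial_t-\nu\Delta .
\]
The symbols $\int$ and $\iint$ denote integrals over $\T$ and $Q$, and $\osc$ is the essential oscillation on $\T$.

A player follows a Brownian motion with generator $\nu\Delta$. At any time she may jump from $x$ to $x+\xi$, with $\xi\in K$, at the cost $k(x,\xi)$. She also pays the running cost
\[
g(t,x)=f(m(t,x))+V(t,x),
\]
where $m$ is the density of players, initially equal to $m_0$. The jump operator is
\[
Mv(x)=\inf_{\xi\in K}\{k(x,\xi)+v(x+\xi)\}.
\]
We fix $\Lambda\ge1$ and make the following assumptions throughout the paper.

\begin{hyp}\label{h1}
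The set $K\subset\T$ is compact and nonempty, $k:\T\times K\to[0,\infty)$ is continuous, $V:Q\to[0,\Lambda]$ is measurable, and $m_0\le\Lambda$ is a probability density. For every $\xi\in K$,
\[
\nu\Delta_xk(\cdot,\xi)\le\Lambda k(\cdot,\xi)\ \text{ in distributions},\qquad
V(t,x)-V(t,x+\xi)\le\Lambda k(x,\xi)\ \text{ a.e.}
\]
\end{hyp}

\begin{hyp}\label{h2}
The function $f$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. It satisfies $f(0)=0$, $f'>0$, $f(\infty)=\infty$ and
\begin{equation}\label{growth}
f(s+1)\le\Lambda(1+f(s))\quad\text{for } s\ge0 .
\end{equation}
Moreover, at least one of the following conditions holds:
\[
\text{\rm(a)}\quad k\ge1/\Lambda;\qquad\qquad\text{\rm(b)}\quad sf'(s)\ge1/\Lambda\ \text{ for } s\ge1 .
\]
\end{hyp}

For $\Lambda$ large, the functions $s^\alpha$ ($\alpha>0$), $\log(1+s)$ and $e^s-1$ satisfy \eqref{growth} and (b). There are two main examples of jumps.
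\begin{itemize}
\item \emph{Impulse control.} The set $K$ is arbitrary, $k>0$, and $\Delta_xk$ is bounded from above. Any bounded measurable $V\geq0$ is then allowed.
\item \emph{Singular control.} Here $K=\T$, $k(x,\xi)=|\xi|$ is the distance from $\xi$ to $0$, and $V$ is Lipschitz in $x$. The constraint $v\le Mv$ means $|\nabla v|\le1$.
\end{itemize}
Unless stated otherwise, the constants $C$ depend only on $d,\nu,\Lambda$ and $f$. In particular they do not depend on $T$ or $K$, nor on a lower bound for $k$ in case (b).

We call $w\in L^1(\T)$ \emph{admissible} if $w\le k(\cdot,\xi)+w(\cdot+\xi)$ a.e., for every $\xi\in K$. For continuous $w$ this means $w\le Mw$. Admissible functions form a closed convex set which contains $0$ and is stable under the addition of constants. Hypothesis \ref{h1} gives $P_sk(\cdot,\xi)\le e^{\Lambda s}k(\cdot,\xi)$, so this set is also stable under $e^{-\Lambda s}P_s$.

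A \emph{subsolution for} $g\in L^1(Q)$ is a function $w\in C([0,T];L^1(\T))$ such that $w(T)=0$, every $w(t)$ is admissible, and $Lw\le g$ in distributions. As in the classical theory \cite{BL}, the value function is the largest subsolution. We denote by $\A$ the set of $v\in C^\infty([0,T]\times\T)$ such that $v\le Mv$ and $v(T)=0$.

\subsection{The density of players}
The following notion of solution is a weak form of the one in \cite{B1}.

\begin{Def}
A pair $(u,m)$ is a \emph{solution of the MFG system} if $m\ge0$, $mf(m)\in L^1(Q)$, $u$ is the largest subsolution for $g=f(m)+V$, and
\begin{equation}\label{FP}
\iint mg-\int m_0u(0)\le\iint m\,Lv-\int m_0v(0)\qquad\text{for all }v\in\A .
\end{equation}
\end{Def}

Our main result is the following. We set $\Theta(s)=\int_0^s\sqrt{f'}$.

\begin{Theorem}\label{main}
The MFG system has exactly one solution $(u,m)$. For a.e. $t$, $m(t)$ is a probability density, and
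\begin{equation}\label{bounds}
\|m\|_{L^\infty(Q)}+\|Lu\|_{L^\infty(Q)}+\sup_t\osc u(t)\le C,\qquad
\iint|\nabla\Theta(m)|^2\le C(1+T).
\end{equation}
In particular $\partial_tu,D^2u\in L^p(Q)$ for all $p<\infty$. Moreover,
\begin{equation}\label{system}
\begin{cases}
\max(Lu-f(m)-V,\;u-Mu)=0\ \text{ a.e. in }Q,\qquad u(T)=0,\\[2pt]
m\,(Lu-f(m)-V)=0\ \text{ a.e. in }Q,\\[2pt]
\iint m\,L(v-u)\ge\int m_0(v-u)(0)\ \text{ for all }v\in\A .
\end{cases}
\end{equation}
\end{Theorem}

System \eqref{system} is the system of mixed equilibria of \cite{B1}, tested here against smooth functions.

Let us explain formally why $m$ is bounded. Suppose first that $V=0$ and that $k$ does not depend on $x$. If players jump from $x$ to $y=x+\xi$ at time $t$, then $u-u(\cdot,\cdot+\xi)$ is maximal at $(t,x)$. Hence
\[
f(m(t,y))=Lu(t,y)\le Lu(t,x)\le f(m(t,x)).
\]
So nobody jumps toward a higher density: it would be better to make the same jump a little later. In general this inequality holds up to an error of order $k(x,\xi)$, and the errors could accumulate. However, $k(x,\xi)=u(t,x)-u(t,y)$ for the jumps which are used. Therefore, for suitable convex functions $\Phi$, the jumps decrease the weighted entropy
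\[
\int\Phi(m)\,(u+\text{constant}).
\]
Between jumps, $m$ solves a forward equation and $u$ a backward one, so the derivative of this entropy contains the term $-\int\Phi(m)f(m)$. This yields a bound on $f(m)$ in $L^q$ which is linear in $\osc u$. Since the total mass is $1$, the two quantities can then be bounded together.

Comparing a solution with its translates is a classical device for gradient constraints \cite{BS}. The closest precedent for our strategy is the work of Lavenant and Santambrogio \cite{LS}, who bound the density in first order MFG with a quadratic Hamiltonian by a time discretization and a Moser iteration. They rely on displacement convexity, for which we substitute the weighted entropy above. We also use Alikakos' form of the Moser iteration \cite{Al}, Minty's monotonicity argument, and the uniqueness argument of Lasry and Lions \cite{LL} as adapted in \cite{B1}.

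The first part of the paper proves the estimates for a discretized game. The second part proves Theorem \ref{main}. It then constructs the trajectories of the players (Theorem \ref{traj}) and studies long horizons (Theorem \ref{long}) and small fixed costs (Theorem \ref{small}). The appendix contains the results on the control problem of a single player. We do not treat common noise, and we do not know whether \eqref{growth} is necessary.

\part{Estimates on the density of jumping players}

We build here a game in which jumps occur only at finitely many times and belong to a finite group. All its quantities are bounded, so that the formal argument above can be carried out exactly. We then obtain bounds which do not depend on the discretization.

\section{A discretized version of the problem}

\subsection{The discrete game}
Let $\e\in(0,1)$ be small. Choose a finite $\e$-dense subset $K_\e$ of $K$ and, for each $\xi\in K_\e$, a rational point $\xi'\in\T$ with $|\xi'-\xi|\le\e^2$. The points $\xi'$ generate a finite group $\Gamma$. For $\gamma\in\Gamma$ let
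\[
c(x,\gamma)=\min\sum_{i=1}^l\big(k(x+\xi'_1+\dots+\xi'_{i-1},\xi_i)+\e\big),
\]
where the minimum is over $l\ge0$ and $\xi_1,\dots,\xi_l\in K_\e$ such that $\sum_i\xi_i'=\gamma$. It is enough to consider the finitely many chains which visit no point twice. We have
\[
c(x,0)=0,\qquad c(x,\gamma)\ge\e+\min k\ \ (\gamma\ne0),\qquad c(x,\gamma+\tilde\gamma)\le c(x,\gamma)+c(x+\gamma,\tilde\gamma).
\]
The cost of each chain satisfies the same heat inequality as $k$, hence
\begin{equation}\label{Pc}
P_sc(\cdot,\gamma)\le e^{\Lambda s}c(\cdot,\gamma).
\end{equation}
We call $w\in L^\infty(\T)$ \emph{$c$-admissible} if $w\le c(\cdot,\gamma)+w(\cdot+\gamma)$ a.e. for all $\gamma\in\Gamma$.

Next we choose a time step $\tau=T/N$ so small that
\begin{equation}\label{tau}
\tau\big(f(\Lambda|\Gamma|)+\Lambda\big)\le\e/2 .
\end{equation}
We set $t_n=n\tau$, $P=P_\tau$ and $V_n=\tau^{-1}\int_{t_n}^{t_{n+1}}P_\e V(t)\,dt$. Since $\|\nabla V_n\|_\infty\le C\e^{-1/2}$, for $\e$ small and $\xi\in K_\e$ we have
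\[
V_n(x)-V_n(x+\xi')\le\Lambda e^{\Lambda\e}k(x,\xi)+C\e^{3/2}\le2\Lambda(k(x,\xi)+\e).
\]
Summing along a chain gives
\begin{equation}\label{Vc}
V_n(x)-V_n(x+\gamma)\le2\Lambda c(x,\gamma).
\end{equation}

A \emph{plan} is a family of nonnegative functions $a_{n,\gamma}$, for $0\le n<N$ and $\gamma\in\Gamma$, such that
\[
\rho_0^-=m_0,\qquad\sum_\gamma a_{n,\gamma}=\rho_n^-,\qquad\rho_n=\sum_\gamma a_{n,\gamma}(\cdot-\gamma),\qquad\rho_{n+1}^-=P\rho_n .
\]
Thus $a_{n,\gamma}$ is the density of the players who jump by $\gamma$ at time $t_n$, and $\rho_n^-,\rho_n$ are the probability densities before and after these jumps. The jumps do not change the function $\sum_\gamma\rho_n(\cdot+\gamma)$. Hence $\rho_n\le\Lambda|\Gamma|$ by induction, and the plans form a nonempty, bounded, closed and convex subset of a product of spaces $L^2$.

Let $F(s)=\int_0^sf$ and $\kappa(a)=\sum_{n,\gamma}\int c(\cdot,\gamma)a_{n,\gamma}$. The convex continuous functional
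\[
\tau\sum_n\int\big(F(\rho_n)+V_n\rho_n\big)+\kappa(a)
\]
has a minimizer among plans. From now on $a$ denotes such a minimizer. We define $g_n=f(\rho_n)+V_n$ and, starting from $u_N=0$,
\[
z_n=Pu_{n+1},\qquad v_n=z_n+\tau g_n,\qquad u_n(x)=\min_\gamma\{c(x,\gamma)+v_n(x+\gamma)\},\qquad h_n=\frac{u_n-z_n}\tau .
\]
By the triangle inequality for $c$, $u_n$ is the largest $c$-admissible function below $v_n$. By \eqref{tau}, $0\le\tau g_n\le\e/2$. Together with \eqref{Pc}, this shows that Lemma \ref{iter} of the appendix applies to $(u_n)$.

\subsection{The jumps which are used}
We say that $(x,y)$, with $y=x+\gamma$, is \emph{active} at step $n$ if $a_{n,\gamma}(x)>0$. Statements on active pairs hold for every $\gamma$ and almost every such $x$.

\begin{Lemma}\label{jumps}
We have
\begin{equation}\label{energy}
\tau\sum_n\int g_n\rho_n+\kappa(a)=\int m_0u_0,
\end{equation}
and $h_n=g_n$ a.e. on $\{\rho_n>0\}$. If $(x,y)$ is active at step $n$ and $c=c(x,y-x)$, then
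\begin{align}
u_n(x)-u_n(y)&=c,\label{j1}\\
f(\rho_n(y))&\le f(\rho_n(x))+4\Lambda c,\label{j2}\\
z_n(x)-z_n(y)&\ge c/2 .\label{j3}
\end{align}
\end{Lemma}

\begin{proof}
For any plan $\tilde a$, with densities $\tilde\rho_n$, a telescoping sum gives
\[
\tau\sum_n\int g_n\tilde\rho_n+\kappa(\tilde a)-\int m_0u_0
=\sum_{n,\gamma}\int\tilde a_{n,\gamma}(x)\big[c(x,\gamma)+v_n(x+\gamma)-u_n(x)\big]dx .
\]
The right hand side is nonnegative. It vanishes for a plan which follows a measurable choice of minimizers in the definition of $u_n$. By the first order condition for $a$, the left hand side is minimal at $\tilde a=a$. This proves \eqref{energy}, and shows that $u_n(x)=c+v_n(y)$ for active pairs. Then
\[
u_n(x)=c+v_n(y)\ge c+u_n(y)\ge u_n(x).
\]
We obtain \eqref{j1} and $u_n(y)=v_n(y)$, that is $h_n(y)=g_n(y)$. Almost every point of $\{\rho_n>0\}$ is the endpoint $y$ of an active pair, possibly with $\gamma=0$.

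Since $v_n(x)\ge u_n(x)=c+v_n(y)$, we also have
\begin{equation}\label{delay}
z_n(x)-z_n(y)+\tau\big(g_n(x)-g_n(y)\big)\ge c .
\end{equation}
As $u_{n+1}$ is $c$-admissible, \eqref{Pc} gives $z_n(x)-z_n(y)\le e^{\Lambda\tau}c\le(1+2\Lambda\tau)c$. Hence $g_n(y)\le g_n(x)+2\Lambda c$, and \eqref{j2} follows from \eqref{Vc}. Finally, \eqref{j3} is trivial if $\gamma=0$. Otherwise $c\ge\e$, and it follows from \eqref{delay} and $0\le\tau g_n\le\e/2$.
\end{proof}

The next lemma turns these pointwise inequalities into integral ones.

\begin{Lemma}\label{entropy}
Let $\Phi\in C^1([0,\infty))$ be convex, let $\theta\ge0$ be bounded, and let $\chi=\Phi'(\rho_n)\theta$. Then
\[
\int\Phi(\rho_n)\theta-\int\Phi(\rho_n^-)\theta\le\sum_\gamma\int a_{n,\gamma}(x)\big(\chi(x+\gamma)-\chi(x)\big)dx .
\]
In particular the left hand side is nonpositive if $\chi(y)\le\chi(x)$ for active pairs.
\end{Lemma}

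\begin{proof}
By convexity the left hand side is at most $\int\chi(\rho_n-\rho_n^-)$, which equals the right hand side.
\end{proof}

\section{A priori estimates}

\subsection{An estimate on the running cost}
We fix $r=d+1$. The following estimate is the core of the paper. It uses neither (a) nor (b).

\begin{Prop}\label{Lr}
For all $n$, $\ \osc u_n+\|g_n\|_r\le C$.
\end{Prop}

\begin{proof}
Let $U$ be the maximum of $f(4)+\Lambda$ and of the numbers $\osc u_n$. It is finite and at least $1$. Set
\[
q=2r,\qquad R=12\Lambda qU,\qquad\Phi(s)=\int_0^s(R+f(\sigma))^q\,d\sigma,
\]
\[
\theta_n=u_n-\int u_n+2U\in[U,3U],\qquad E_n=\int\Phi(\rho_n)\theta_n .
\]

\emph{Step 1: the jumps.} For an active pair, \eqref{j2} and \eqref{j1} give
\[
\frac{\Phi'(\rho_n(y))}{\Phi'(\rho_n(x))}\le\Big(1+\frac{4\Lambda c}R\Big)^q\le e^{c/(3U)}\le\frac{\theta_n(x)}{\theta_n(y)} .
\]
By Lemma \ref{entropy}, $E_n\le\int\Phi(\rho_n^-)\theta_n$. In particular $E_0\le3U(R+f(\Lambda))^q\le CU^{q+1}$.

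\emph{Step 2: the diffusion.} By Step 1, Jensen's inequality and the symmetry of $P$,
\[
E_{n+1}\le\int\Phi(P\rho_n)\theta_{n+1}\le\int\Phi(\rho_n)P\theta_{n+1},\qquad P\theta_{n+1}=\theta_n-\tau h_n+\tau\int h_n .
\]
Write $\Phi$ and $f$ for $\Phi(\rho_n)$ and $f(\rho_n)$. We have $\Phi(0)=0$, $h_n=g_n\ge f$ on $\{\rho_n>0\}$, and $h_n\le g_n$ a.e. Therefore
\begin{equation}\label{En}
E_{n+1}\le E_n-\tau\int\Phi f+\tau\Big(\int\Phi\Big)\Big(\int g_n\Big).
\end{equation}

\emph{Step 3: absorption.} Let $B=\{\rho_n>4\}$. Then $|B|\le1/4$ and $\int g_n\le U+\int_Bf$. Since $\Phi$ and $f$ are increasing functions of $\rho_n$, Chebyshev's integral inequality gives
\[
\int_B\Phi\int_Bf\le|B|\int_B\Phi f\le\frac14\int\Phi f .
\]
Outside $B$ we have $\Phi(\rho_n)\le\rho_n\Phi(4)/4$ by convexity, and so
\[
\int_{B^c}\Phi\int_Bf\le\frac{\Phi(4)}4\int_Bf\le\frac14\int\Phi f .
\]
Thus \eqref{En} becomes $E_{n+1}\le E_n-\frac\tau2\int\Phi f+\tau U\int\Phi$. On $\{f\le4U\}$ we have $\Phi\le(R+4U)^q\rho_n$, whence
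\[
\frac12\int\Phi f\ge2U\int\Phi-2U(R+4U)^q .
\]
Since $U\int\Phi\ge E_n/3$, we obtain
\[
E_{n+1}\le(1-\tau/3)E_n+C\tau U^{q+1}.
\]
Hence $E_n\le CU^{q+1}$ for all $n$, and $\int\Phi(\rho_n)\le CU^q$.

\emph{Step 4: conclusion.} By \eqref{growth}, $\Phi(s)\ge(1+f(s-1))^q\ge(f(s)/\Lambda)^q$ for $s\ge1$. So $\|f(\rho_n)\|_q\le CU$. For any $A\ge1$ we have $|\{\rho_n>A\}|\le1/A$, and H\"older's inequality gives
\[
\|g_n\|_r\le\Lambda+f(A)+CA^{-1/q}U .
\]
Lemma \ref{iter}(ii) now yields $U\le C(1+f(A))+CA^{-1/q}U$, with $C$ independent of $A$. We choose $A$ such that $CA^{-1/q}\le1/2$. This bounds $U$, and then $\|g_n\|_r$.
\end{proof}

Let $w_n=z_n-\int z_n$. By Proposition \ref{Lr} and Lemma \ref{iter},
\begin{equation}\label{w}
\|w_n\|_\infty+\|\nabla w_n\|_\infty\le C_0,\qquad\|w_n-w_{n'}\|_\infty\le C_0|t_n-t_{n'}|^{1/2},\qquad h_n\ge-C_0,
\end{equation}
for a constant $C_0$ of the same kind as $C$. We also set
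\[
\rho(t)=P_{t-t_n}\rho_n\quad\text{for }t\in[t_n,t_{n+1}).
\]
The rest of this section proves the following bound, separately in cases (a) and (b).

\begin{Prop}\label{Linf}
For all $n$, $\ \|\rho_n\|_\infty\le C$.
\end{Prop}

\subsection{The case of a fixed cost}
Here each jump lowers $w_n$ by a definite amount, and we argue by induction on the level sets of $w_n$. We use the local maximum estimate for the heat equation \cite[Chapter VI]{Li}. It states that if $\omega\ge0$ is a bounded distributional subsolution in a cylinder $Z=(t-\delta^2,t+\delta^2)\times B_\delta(x)$, then $\omega\le C\delta^{-d-2}\int_Z\omega$ a.e. in $(t-\delta^2/4,t+\delta^2/4)\times B_{\delta/2}(x)$.

\begin{proof}[Proof of Proposition \ref{Linf} in case {\rm(a)}]
Let $\sigma=1/(4\Lambda)$. By \eqref{j1} and Proposition \ref{Lr}, the cost of an active pair is at most $C$. So, by Lemma \ref{jumps}, active pairs with $x\neq y$ satisfy
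\begin{equation}\label{fixed}
w_n(x)\ge w_n(y)+2\sigma,\qquad f(\rho_n(y))\le f(\rho_n(x))+C_1 .
\end{equation}
Using \eqref{w}, fix $\delta\in(0,1/4)$ such that $|w_n(x)-w_{n'}(x')|\le\sigma$ whenever $|x-x'|\le\delta$ and $|t_n-t_{n'}|\le\delta^2$. We construct constants $S_j\ge\Lambda$ such that
\begin{equation}\label{ind}
\rho_n\le S_j\quad\text{a.e. on }\{w_n>C_0-j\sigma\},\quad\text{for all }n .
\end{equation}
For $j=0$ this set is empty and we take $S_0=\Lambda$.

Assume \eqref{ind}, and define $S$ by $f(S)=f(S_j)+C_1$, which is possible because $f$ is unbounded. Let $y$ satisfy $w_n(y)>C_0-(j+2)\sigma$. If $y$ is the endpoint of an active pair with $x\ne y$, then $\rho_n(y)\le S$ by \eqref{fixed} and \eqref{ind}. Otherwise $\rho_n(y)=a_{n,0}(y)\le\rho_n^-(y)$. Hence
\begin{equation}\label{down}
(\rho_n-S)_+\le(\rho_n^--S)_+\quad\text{a.e. on }\{w_n>C_0-(j+2)\sigma\}.
\end{equation}

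Extend $\rho$ after $T$ by the heat flow. Let $\omega=(\rho-S)_+$ for $t\ge0$ and $\omega=0$ for $t<0$, and note that $(m_0-S)_+=0$. Take $n$ and $x$ with $w_n(x)>C_0-(j+1)\sigma$, and let $Z$ be the cylinder of size $\delta$ centered at $(t_n,x)$. Between the times $t_{n'}$, $\omega$ is a subsolution of the heat equation. At those times it can only jump downward in $Z$, by \eqref{down} and the choice of $\delta$. So $\omega$ is a subsolution in $Z$, and $\int_Z\omega\le2\delta^2$. We apply the local maximum estimate and let $t\downarrow t_n$, to get $\rho_n\le S+C\delta^{-d}$ a.e. in $B_{\delta/2}(x)$. This proves \eqref{ind} for $j+1$, with $S_{j+1}=S+C\delta^{-d}$.

For $j>2C_0/\sigma$, the set in \eqref{ind} is the whole torus.
\end{proof}

\subsection{The case without a fixed cost}
Jumps may now be arbitrarily small, and we use an exponential weight instead.

\begin{proof}[Proof of Proposition \ref{Linf} in case {\rm(b)}]
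Write $\hat s=\max(s,1)$ and let $\alpha=8\Lambda^2$. Active pairs satisfy
\begin{equation}\label{hopf}
\hat\rho_n(y)e^{\alpha w_n(y)}\le\hat\rho_n(x)e^{\alpha w_n(x)} .
\end{equation}
Indeed, this follows from \eqref{j3} if $\hat\rho_n(y)\le\hat\rho_n(x)$. Otherwise (b), \eqref{j2} and \eqref{j3} give
\[
\frac1\Lambda\log\frac{\hat\rho_n(y)}{\hat\rho_n(x)}\le f(\rho_n(y))-f(\rho_n(x))\le8\Lambda\big(w_n(x)-w_n(y)\big).
\]
For $p\ge2$ let $b=\alpha(p-1)$ and $\Phi(s)=1+p\int_0^s\hat\sigma^{p-1}d\sigma$, so that $\hat s^p\le\Phi(s)\le(p+1)\hat s^p$. By \eqref{hopf} and Lemma \ref{entropy},
\begin{equation}\label{jumpp}
\int\Phi(\rho_n)e^{bw_n}\le\int\Phi(\rho_n^-)e^{bw_n}.
\end{equation}

With the convention $w_N=h_N=0$, we have
\[
w_n=Pw_{n+1}+\tau\Big(Ph_{n+1}-\int h_{n+1}\Big)\ge Pw_{n+1}-C_2\tau,
\]
by \eqref{w} and Proposition \ref{Lr}. For $t\in(t_n,t_{n+1})$ we define
\[
w(t)=P_{t_{n+1}-t}w_{n+1}-C_2(t_{n+1}-t),\qquad I(t)=\int\Phi(\rho(t))e^{bw(t)} .
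\]
Then $|w|+|\nabla w|\le C$, $\partial_tw+\nu\Delta w=C_2$ and $w(t_n+)\le w_n$. By \eqref{jumpp}, $I(t_n+)\le I(t_n-)$, where we set $I(0-)=\int\Phi(m_0)e^{bw_0}$. We have $I(0-)\le C_3^p$ with $C_3$ independent of $p$. On each interval $(t_n,t_{n+1})$,
\[
I'=-\nu\int\Phi''(\rho)|\nabla\rho|^2e^{bw}+\int\Phi(\rho)e^{bw}\big(bC_2+\nu b^2|\nabla w|^2\big).
\]

Let $\psi=\hat\rho e^{\alpha w}$ and $\varphi=\psi^{p/2}$. With constants independent of $p$, we have
\[
C^{-1}\varphi^2\le\Phi(\rho)e^{bw}\le Cp\,\varphi^2,\qquad\Phi''(\rho)|\nabla\rho|^2\ge2|\nabla\hat\rho^{p/2}|^2,
\]
\[
|\nabla\varphi|^2\le2e^{\alpha pw}|\nabla\hat\rho^{p/2}|^2+Cp^2\varphi^2 .
\]
Consequently $I'+I\le-C^{-1}\|\nabla\varphi\|_2^2+Cp^3\|\varphi\|_2^2$. Nash's inequality on the torus states that $\|\varphi\|_2^2\le\eta\|\nabla\varphi\|_2^2+C\eta^{-d/2}\|\varphi\|_1^2$ for $0<\eta\le1$. Taking $\eta$ of order $p^{-3}$, we get
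\[
I'+I\le Cp^{\beta}\|\psi\|_{p/2}^p,\qquad\beta=3+3d/2 .
\]
Let $A_p=\max(C_3,\sup_t\|\psi(t)\|_p)$. Since $I$ has no upward jumps, we deduce
\[
A_p\le(Cp^\beta)^{1/p}A_{p/2}.
\]
We have $A_1\le C$ because $\int\rho(t)=1$, and the product of the factors $(Cp^\beta)^{1/p}$ over $p=2,4,8,\dots$ converges. Hence $\psi\le C$, and we conclude by letting $t\downarrow t_n$.
\end{proof}

\subsection{An estimate on the gradient}
Proposition \ref{Linf} gives $0\le g_n\le C$, so that $u_0\le CT$. By \eqref{energy}, $\kappa(a)\le CT$. We apply Lemma \ref{entropy} with $\Phi=F$ and $\theta=1$. By \eqref{j2}, the jumps increase $\int F(\rho)$ by at most $4\Lambda\kappa(a)$ in total. Between jumps $\rho$ is smooth and positive, and $\frac d{dt}\int F(\rho)=-\nu\int|\nabla\Theta(\rho)|^2$. Therefore
\begin{equation}\label{grad}
\kappa(a)+\iint|\nabla\Theta(\rho)|^2\le C(1+T).
\end{equation}

\part{Mean field games of impulse control with local couplings}

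We now let $\e\to0$ and study the limit. We shall use the following elementary fact twice: for any $\delta>0$,
\begin{equation}\label{strict}
\inf\{(f(s)-f(s'))(s-s') : s,s'\in[0,C],\ |s-s'|\ge\delta\}>0 .
\end{equation}

\section{Existence of solutions of the MFG system}\label{secex}

\begin{Prop}\label{exist}
There is a solution of the MFG system which satisfies all the conclusions of Theorem \ref{main}.
\end{Prop}

\begin{proof}
\emph{Step 1: compactness.} Let $m^\e,g^\e,h^\e,V^\e$ be equal to $\rho_n,g_n,h_n,V_n$ on $[t_n,t_{n+1})$. These functions are uniformly bounded, by Proposition \ref{Linf} and \eqref{w}, and $V^\e\to V$ in $L^2(Q)$. Along a subsequence, $m^\e,g^\e,h^\e$ converge weakly-$*$ to $m,g^*,h$, with $h\le g^*$. For a.e. $t$, $m(t)$ is a probability density.

Let $u^*$ solve $Lu^*=h$ and $u^*(T)=0$. By Lemma \ref{iter}(iv), $\max_n\|u_n-u^*(t_n)\|_\infty\to0$. For $\xi\in K_\e$ we have $u_n\le k(\cdot,\xi)+\e+u_n(\cdot+\xi')$. Since $k$ and $u^*$ are continuous, $u^*\le Mu^*$.

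\emph{Step 2: the variational inequality.} Let $v\in\A$. If $\e\|\nabla v\|_\infty\le1$, then each $v(t_n)$ is $c$-admissible. Hence
\begin{align*}
\kappa(a)&\ge\sum_n\int v(t_n)(\rho_n^--\rho_n)=\int m_0v(0)+\sum_n\int\rho_n\big(Pv(t_{n+1})-v(t_n)\big)\\
&=\int m_0v(0)-\iint m^\e Lv+O(\tau),
\end{align*}
where the error depends on $v$ and $T$. Combining this with \eqref{energy}, we obtain
\begin{equation}\label{lim}
\limsup_{\e\to0}\iint m^\e g^\e-\int m_0u^*(0)\le\iint m\,Lv-\int m_0v(0).
\end{equation}

\emph{Step 3: strong convergence.} We apply Lemma \ref{reg} to \eqref{lim}, with the subsolution $u^*$ for $h$. This gives $\limsup\iint m^\e g^\e\le\iint mh\le\iint mg^*$. Since $f(m^\e)=g^\e-V^\e$, it follows that
\[
\limsup_{\e\to0}\iint\big(f(m^\e)-f(m)\big)(m^\e-m)\le0 .
\]
By \eqref{strict}, $m^\e\to m$ in measure, and so in $L^2(Q)$. Thus $g^*=g:=f(m)+V$ and $\iint m^\e g^\e\to\iint mg$. The interpolation $\rho$ also converges to $m$ in $L^2(Q)$, because $\rho(t)=P_sm^\e(t)$ for some $s\le\tau$. The gradient bound in \eqref{bounds} now follows from \eqref{grad}.

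\emph{Step 4: the value function.} Let $u$ be the largest subsolution for $g$, given by Proposition \ref{qvi}. It satisfies the bounds in \eqref{bounds} and the first line of \eqref{system}. Since $u^*$ is a subsolution for $g$, we have $u\ge u^*$. We apply Lemma \ref{reg} to \eqref{lim}, with the subsolution $u$ for $Lu$:
\[
0\le\int m_0(u-u^*)(0)\le\iint m(Lu-g)\le0 .
\]
Hence $m(Lu-g)=0$ a.e. and
\begin{equation}\label{same}
\int m_0u(0)=\int m_0u^*(0).
\end{equation}
Now \eqref{lim} is exactly \eqref{FP}, and it gives the last line of \eqref{system}. The integrability of $\partial_tu$ and $D^2u$ follows from the $L^p$ estimates for the heat equation.
\end{proof}

\section{Uniqueness of solutions of the MFG system}
Since one solution is bounded, it can be compared with any other one, however rough. The following result completes the proof of Theorem \ref{main}.

\begin{Prop}
Every solution of the MFG system coincides with the solution $(u,m)$ of Proposition \ref{exist}.
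\end{Prop}

\begin{proof}
Let $(\tilde u,\tilde m)$ be a solution and $\tilde g=f(\tilde m)+V$. Both $\tilde m$ and $\tilde g$ are integrable, because $\tilde mf(\tilde m)$ is. Moreover $m$ and $g$ are bounded. So Lemma \ref{reg} allows us to test the inequality \eqref{FP} of each solution with the value function of the other:
\[
\iint\tilde m(\tilde g-g)\le\int m_0(\tilde u-u)(0),\qquad\iint m(g-\tilde g)\le\int m_0(u-\tilde u)(0).
\]
Adding these inequalities gives $\iint(f(m)-f(\tilde m))(m-\tilde m)\le0$, so that $m=\tilde m$. Then $u$ and $\tilde u$ are both the largest subsolution for $g$.
\end{proof}

\section{Interpretation of the solution}
When there is a fixed cost, $m$ is the law of an optimally controlled process.

A \emph{strategy} consists of a filtered probability space, with a Brownian motion $W$ and an initial position $X_0$ of law $m_0$, together with stopping times $\sigma_1\le\sigma_2\le\cdots$ and $\mathcal F_{\sigma_i}$-measurable jumps $\xi_i\in K$. We require that almost surely only finitely many $\sigma_i$ lie in $[0,T]$. The position at time $t$ and the position before the $i$-th jump are
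\[
X_t=X_0+\sqrt{2\nu}\,W_t+\sum_{\sigma_i\le t}\xi_i,\qquad Y_i=X_0+\sqrt{2\nu}\,W_{\sigma_i}+\sum_{j<i}\xi_j .
\]
The cost of the strategy is
\[
\mathbb E\Big[\int_0^Tg(t,X_t)\,dt+\sum_{\sigma_i\le T}k(Y_i,\xi_i)\Big],\qquad g=f(m)+V .
\]
Since $X$ is Brownian between jumps, it spends no time in a given negligible subset of $Q$, and this cost is well defined.

\begin{Theorem}\label{traj}
Assume {\rm(a)}. The minimal cost of a strategy is $\int m_0u(0)$. It is attained by a strategy such that $X_t$ has density $m(t)$ for a.e. $t$.
\end{Theorem}

\begin{proof}
It\^o's formula holds for functions with $\partial_tu,D^2u\in L^p$, $p>d+2$ \cite[Section 2.10]{Kr}. We apply it between consecutive jumps. As $\nabla u$ is bounded, $Lu\le g$ and $u\le Mu$, every strategy costs at least $\int m_0u(0)$.

For the converse, we realize the plan $a$ as a process $X^\e$. At time $t_n$, a player at $x$ draws $\gamma$ with probability $a_{n,\gamma}(x)/\rho_n^-(x)$, using independent randomness. She then performs a chain of jumps $\xi_i'$ which attains $c(x,\gamma)$. The density of $X^\e_t$ is $\rho(t)$. Let $n^\e$ be the number of jumps, and let $(\sigma_i^\e,\xi_i^\e)$ be their times and their labels in $K_\e$. For $i>n^\e$ we take $\sigma_i^\e=T+1$ and a fixed label. By (a) and \eqref{grad}, $\mathbb E\,n^\e\le\Lambda\kappa(a)\le C(1+T)$. Hence the variables $(X_0,W,n^\e,(\sigma^\e_i,\xi^\e_i)_{i\geq1})$ are tight in
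\[
\T\times C([0,T];\mathbb R^d)\times\mathbb N\times([0,T+1]\times K)^{\mathbb N}.
\]
By Skorokhod's theorem, we may assume that they converge almost surely along a subsequence of the one used in Section \ref{secex}.

For each $t$, the increments of $W$ after $t$ are independent of $X_0$, of $W|_{[0,t]}$ and of the variables $\zeta(\sigma_i^\e,\xi_i^\e)$, taken jointly, where $\zeta$ is continuous and vanishes when its first argument is at least $t$. This independence passes to the limit. As $W$ is continuous, it remains a Brownian motion in the right continuous filtration generated by $X_0$, $W$ and the limit jumps. So the limit is a strategy.

The rounding of the jumps changes the positions by at most $\e^2n^\e$. Hence the positions before each jump converge, and $X_t^\e\to X_t$ except at the limit jump times. Since $\rho\to m$ in $L^2(Q)$, $X_t$ has density $m(t)$ for a.e. $t$. The expected running cost is therefore $\iint mg$. By Fatou's lemma, \eqref{energy} and \eqref{same}, the expected cost of the jumps is at most
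\[
\lim_{\e\to0}\kappa(a)=\int m_0u(0)-\iint mg .\qedhere
\]
\end{proof}

\begin{Rem}
Suppose that $V=0$ and that $k$ does not depend on $x$. Then $z_n(x)-z_n(y)\le c$ in \eqref{delay}, so $\rho_n(y)\le\rho_n(x)$ for active pairs. By Lemma \ref{entropy} and Jensen's inequality, $\int\Phi(\rho_n)\le\int\Phi(m_0)$ for every convex $\Phi$ of class $C^1$. Hence
\[
\operatorname{ess\,inf}m_0\le m\le\operatorname{ess\,sup}m_0 .
\]
If $m_0$ is bounded away from $0$, it follows that $Lu=f(m)$ a.e. In this case the jumps never empty a region, and the mixed equilibria of \cite{B0,B1} are needed to describe them.
\end{Rem}

\section{The stationary setting}
In this section $V$ does not depend on $t$. We write $(u^T,m^T)$ for the solution with horizon $T\geq1$, and $g^T=f(m^T)+V$.

A \emph{stationary solution} is a triple $(\lambda,\bar u,\bar m)$, where $\lambda\in\mathbb R$, $\bar u$ is admissible with $\int\bar u=0$ and $\Delta\bar u\in L^\infty$, and $\bar m$ is a bounded probability density, such that
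\begin{equation}\label{stat}
\begin{cases}
\lambda-\nu\Delta\bar u\le\bar g:=f(\bar m)+V,\ \text{ with equality a.e. on }\{\bar m>0\},\\[2pt]
\int\bar m\,\Delta(v-\bar u)\le0\ \text{ for every admissible }v\in H^2(\T).
\end{cases}
\end{equation}
The next result is an analogue, for jumps, of the long time average theorem of \cite{CLLP}.

\begin{Theorem}\label{long}
There exists a stationary solution, and $(\lambda,\bar m)$ is unique. For all $T\ge1$,
\begin{equation}\label{turn}
\int_0^T\!\!\int\big(f(m^T)-f(\bar m)\big)(m^T-\bar m)\le C .
\end{equation}
As $T\to\infty$, $\ T^{-1}\int_0^T\|m^T(t)-\bar m\|_1dt\to0$ and $u^T(0,\cdot)/T\to\lambda$ uniformly.
\end{Theorem}

\begin{proof}
Let $v\in H^2(\T)$ be admissible. We apply Lemma \ref{reg} to \eqref{FP} with $w=\min(1,T-t)\,v(x)$, which is a subsolution for $Lw$. Since $m^T\le C$, we get
\begin{equation}\label{test}
\iint m^T(g^T+\nu\Delta v)\le\int m_0u^T(0)+C\|v\|_{H^2}.
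\end{equation}

\emph{Existence.} Let $\langle\cdot\rangle$ denote the average over $t\in(0,T)$, and set $\lambda_T=T^{-1}\int u^T(0)$ and $\bar u_T=\langle u^T-\int u^T\rangle$. Then $\bar u_T$ is admissible. By \eqref{bounds}, $\lambda_T$ is bounded and
\[
\langle Lu^T\rangle=T^{-1}u^T(0)-\nu\Delta\bar u_T=\lambda_T-\nu\Delta\bar u_T+O(1/T)\quad\text{in }L^\infty .
\]
Along a sequence $T\to\infty$, we thus have $\lambda_T\to\lambda$ and $\bar u_T\to\bar u$ uniformly, while $\langle m^T\rangle$ and $\langle g^T\rangle$ converge weakly-$*$ to some $\bar m$ and $g^*$. The function $\bar u$ is admissible, $|\Delta\bar u|\le C$, and $\lambda-\nu\Delta\bar u\le g^*$. By \eqref{test},
\begin{equation}\label{test2}
\limsup\frac1T\iint m^Tg^T\le\int\bar m(\lambda-\nu\Delta v).
\end{equation}
For $v=\bar u$, the right hand side is at most $\int\bar mg^*$. It follows that
\[
\limsup\frac1T\iint\big(f(m^T)-f(\bar m)\big)(m^T-\bar m)\le0 .
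\]
By \eqref{strict}, $T^{-1}\iint|m^T-\bar m|\to0$. Hence $g^*=\bar g$, and the left hand side of \eqref{test2} equals $\int\bar m\bar g$. Taking $v=\bar u$ in \eqref{test2} gives the first line of \eqref{stat}. Taking a general $v$ then gives the second one.

\emph{Convergence and uniqueness.} Let $(\lambda,\bar u,\bar m)$ be any stationary solution. From \eqref{test} with $v=\bar u$ and the first line of \eqref{stat},
\begin{equation}\label{one}
\iint m^T(g^T-\bar g)\le\int m_0u^T(0)-\lambda T+C\|\bar u\|_{H^2}.
\end{equation}
Next we use $Lu^T\le g^T$ and the second line of \eqref{stat} with $v=u^T(t)$:
\[
\iint\bar mg^T\ge\int\bar mu^T(0)-\nu\iint\bar m\Delta u^T\ge\int\bar mu^T(0)+T\Big(\int\bar m\bar g-\lambda\Big).
\]
In other words,
\begin{equation}\label{two}
\iint\bar m(\bar g-g^T)\le\lambda T-\int\bar mu^T(0).
\end{equation}
Adding \eqref{one} and \eqref{two}, we bound the left hand side of \eqref{turn} by $\osc u^T(0)+C\|\bar u\|_{H^2}$. For the solution constructed above, this is at most $C$. For any stationary solution it is bounded in $T$, so that $T^{-1}\iint|m^T-\bar m|\to0$. This determines $\bar m$. It also shows that the left hand sides of \eqref{one} and \eqref{two} are $o(T)$. Since $\osc u^T(0)\le C$, we get $u^T(0,\cdot)/T\to\lambda$ uniformly, which determines $\lambda$.
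\end{proof}

\section{A remark on small fixed costs}
In case (b) our estimates do not depend on the fixed cost. They therefore connect impulse control to singular control. Assume (b), and let $V$ be $\Lambda$-Lipschitz in $x$. For $\eta\in[0,1]$, let $(u^\eta,m^\eta)$ be the solution for $K=\T$ and $k(x,\xi)=\eta+|\xi|$, and let $g^\eta=f(m^\eta)+V$.

\begin{Theorem}\label{small}
For every $\beta\in(0,1/2)$ there is $C_\beta$, independent of $\eta$ and $T$, such that
\[
\iint\big(f(m^\eta)-f(m^0)\big)(m^\eta-m^0)\le C_\beta\,T\,\eta^\beta .
\]
\end{Theorem}

\begin{proof}
Let $\eta>0$ and $\mu=\beta/(1-\beta)<1$. By \eqref{bounds} and Duhamel's formula over time intervals of length at most $1$, $\nabla u^\eta(t)$ is bounded in $C^\mu(\T)$, uniformly in $t$, $T$ and $\eta$. Admissibility then gives, for $0<s\le1/2$,
\[
s|\nabla u^\eta|\le\eta+s+C_\beta s^{1+\mu}.
\]
Taking $s=\eta^{1-\beta}/2$, we find $|\nabla u^\eta|\le1+\delta$ with $\delta=C_\beta\eta^\beta$. As $g^\eta\geq0$, the function $u^\eta/(1+\delta)$ is thus a subsolution for $g^\eta$ in the game without a fixed cost. Conversely, $u^0$ is a subsolution for $g^0$ in the game with fixed cost $\eta$. We use Lemma \ref{reg} in both games, together with $0\le u^\eta(0)\le CT$:
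\[
\iint m^0(g^0-g^\eta)\le\int m_0(u^0-u^\eta)(0)+CT\delta,\qquad\iint m^\eta(g^\eta-g^0)\le\int m_0(u^\eta-u^0)(0).
\]
It remains to add these inequalities.
\end{proof}

\appendix
\section{Results on the impulse control problem}
The results of this appendix concern a single player. They are variants of classical facts on quasi-variational inequalities \cite{BL}. We prove them because we need them for arbitrary jumps, and with constants independent of $T$.

\subsection{Regularization of subsolutions}

\begin{Lemma}\label{reg}
Let $m\in L^1(Q)$ be nonnegative and let $A\in\mathbb R$ satisfy
\[
A\le\iint m\,Lv-\int m_0v(0)\quad\text{for all }v\in\A .
\]
Let $w$ be a subsolution for $\ell\in L^1(Q)$. If $m$ or $\ell$ is bounded, then $A\le\iint m\ell-\int m_0w(0)$.
\end{Lemma}

\begin{proof}
Extend $w$ and $\ell$ by $0$ after $T$. Since $w$ is continuous in time and $w(T)=0$, the inequality $Lw\le\ell$ holds on $(0,\infty)\times\T$. Let $\zeta_\delta$ be a smooth probability density with compact support in $(0,\delta)$. Set
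\[
w_\delta(t)=e^{-\Lambda\delta}\int_0^\delta\zeta_\delta(s)P_\delta w(t+s)\,ds,
\]
and define $\ell_\delta$ in the same way. Then $w_\delta\in\A$ and $Lw_\delta\le\ell_\delta$, so that $A\le\iint m\ell_\delta-\int m_0w_\delta(0)$. As $\delta\to0$, $w_\delta\to w$ in $C([0,T];L^1)$ and $\ell_\delta\to\ell$ in $L^1(Q)$. If $\ell$ is bounded, the $\ell_\delta$ are uniformly bounded. In both cases we can pass to the limit.
\end{proof}

\subsection{Discrete value functions}
Let $\tau=T/N\le1$, $t_n=n\tau$, $P=P_\tau$ and $r=d+1$. Let $\mathcal C$ be a class of bounded measurable functions on $\T$ which contains $0$ and is stable under the addition of constants and under $e^{-\Lambda\tau}P$. Inequalities between functions are understood either all almost everywhere or all everywhere.

\begin{Lemma}\label{iter}
Let $0\le g_n\le1/\tau$ for $0\le n<N$. Let $u_N=0$, and suppose that $u_n$ is the largest element of $\mathcal C$ below $z_n+\tau g_n$, where $z_n=Pu_{n+1}$. Set
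\[
h_n=(u_n-z_n)/\tau,\qquad U=\max_n\osc u_n,\qquad G=\max_n\|g_n\|_r .
\]
\begin{itemize}
\item[(i)] $-\Lambda U\le h_n\le g_n$.
\item[(ii)] $U\le C(1+G)$.
\item[(iii)] $\|\nabla z_n\|_\infty\le C(1+G)$, and $\|z_n-z_{n'}\|_\infty\le C(1+G)|t_n-t_{n'}|^{1/2}$ if $|t_n-t_{n'}|\le1$.
\item[(iv)] Let $h^\tau=h_n$ on $[t_n,t_{n+1})$. Suppose that, along a sequence of such schemes with $T$ fixed and $\tau\to0$, the $h^\tau$ are uniformly bounded and converge weakly-$*$ to $h$. Let $u$ solve $Lu=h$, $u(T)=0$. Then $\max_n\|u_n-u(t_n)\|_\infty\to0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Set $u_n=z_n=g_n=h_n=0$ for $n\ge N$. If $\mu$ is a constant below $u_{n+1}$, then $\mu+e^{-\Lambda\tau}P(u_{n+1}-\mu)$ belongs to $\mathcal C$ and lies below $z_n+\tau g_n$. Hence
\begin{equation}\label{low}
u_n-\mu\ge e^{-\Lambda\tau}P(u_{n+1}-\mu),
\end{equation}
and this also holds for $n\ge N$. Taking $\mu=\operatorname{ess\,inf}u_{n+1}$ gives the lower bound in (i). The upper bound is clear.

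We use the standard estimates
\[
\|P_s\phi\|_\infty+s^{1/2}\|\nabla P_s\phi\|_\infty\le Cs^{-d/(2r)}\|\phi\|_r,\qquad0<s\le2,
\]
and we note that $d/(2r)<1/2$. Let $J=\lceil1/\tau\rceil$, so that $1\le J\tau\le2$. The kernel of $P^J$ is bounded from below by some $\delta>0$ which depends only on $d$ and $\nu$.

To prove (ii), let $\mu=\operatorname{ess\,inf}u_{n+J}$ and $w=u_{n+J}-\mu$, so that $0\le w\le U$. Iterating \eqref{low} and the inequality $u_j\le Pu_{j+1}+\tau g_j$, we get
\[
e^{-2\Lambda}P^Jw\le u_n-\mu\le P^Jw+\tau g_n+\tau\sum_{j=1}^{J-1}P^jg_{n+j}\le P^Jw+C(1+G).
\]
Moreover $\delta\int w\le P^Jw\le U-\delta(U-\int w)$. Therefore
\[
\osc u_n\le(1-\delta)U+\delta(1-e^{-2\Lambda})\int w+C(1+G)\le(1-\delta e^{-2\Lambda})U+C(1+G).
\]
Taking the maximum over $n$ proves (ii).

By (i) and (ii), $\|h_n\|_r\le C(1+G)$. For every $j\geq1$,
\[
z_n=P^jz_{n+j}+\tau\sum_{i=1}^jP^ih_{n+i}.
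\]
With $j=J$, this gives the gradient bound, because $s^{-1/2-d/(2r)}$ is integrable near $0$. If $j\tau\le1$, the sum is at most $C(1+G)(j\tau)^{1/2}$ in $L^\infty$. So is $P^jz_{n+j}-z_{n+j}$, by the gradient bound. This proves (iii).

For (iv), let $u^\tau$ solve $Lu^\tau=h^\tau$, $u^\tau(T)=0$. Then $u^\tau\to u$ uniformly, by the H\"older estimates for the heat equation. Furthermore,
\[
u_n-u^\tau(t_n)=\sum_{j=0}^{N-n-1}\int_0^\tau(P_{j\tau}-P_{j\tau+s})h_{n+j}\,ds .
\]
For $j\ge1$ and $s\le\tau$, the operator $P_{j\tau}-P_{j\tau+s}$ has norm at most $C/j$ on $L^\infty$. The right hand side is thus $O(\tau(1+\log N))$.
\end{proof}

\subsection{The largest subsolution}

\begin{Prop}\label{qvi}
Let $g\in L^\infty(Q)$ be nonnegative. There is a largest subsolution $u$ for $g$. It is continuous and nonnegative, and it satisfies $\max(Lu-g,u-Mu)=0$ a.e. and
\[
\|Lu\|_{L^\infty(Q)}+\sup_t\osc u(t)\le C(1+\|g\|_{L^\infty(Q)}).
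\]
\end{Prop}

\begin{proof}
Let $\mathcal C$ be the class of bounded Borel functions such that $w\le Mw$ everywhere. For a continuous function $v$, the largest element of $\mathcal C$ below $v$ is
\[
\mathcal Rv(x)=\inf\Big\{\sum_{i=1}^lk(x+\xi_1+\dots+\xi_{i-1},\xi_i)+v(x+\xi_1+\dots+\xi_l)\Big\},
\]
where $l\ge0$ and $\xi_i\in K$. It satisfies $\mathcal Rv=\min(v,M\mathcal Rv)$. For $\tau=T/N$ small, define the continuous functions $g_n=\tau^{-1}\int_0^\tau P_sg(t_n+s)\,ds$, and set
\[
u_N=0,\qquad u_n=\mathcal R(Pu_{n+1}+\tau g_n).
\]
By Lemma \ref{iter}, $|h_n|+\osc u_n\le C(1+\|g\|_\infty)$. Along a subsequence $\tau\to0$, the $u_n$ converge uniformly to a continuous function $u$ which satisfies the stated bound, with $u\le Mu$ and $u(T)=0$. The step function equal to $g_n$ on $[t_n,t_{n+1})$ converges to $g$ in $L^2(Q)$, so $Lu\le g$. On a compact subset of the open set $\{u<Mu\}$, we have $u_n<Mu_n$ for $\tau$ small, and hence $h_n=g_n$. Thus $Lu=g$ a.e. in $\{u<Mu\}$.

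Let $w$ be any subsolution for $g$. Duhamel's formula for the regularization $w_\delta$ of Lemma \ref{reg} gives, in the limit, $w(t_n)\le Pw(t_{n+1})+\tau g_n$ a.e. Suppose that $w(t_{n+1})\le u_{n+1}$ a.e. Since $w(t_n)$ is admissible, it lies a.e. below each of the continuous functions of $x$ whose infimum defines $u_n$. An infimum of continuous functions on $\T$ is the infimum of a countable subfamily, so $w(t_n)\le u_n$ a.e. By induction this holds for all $n$, and letting $\tau\to0$ gives $w\le u$. In particular $u\ge0$, because $0$ is a subsolution.
\end{proof}

\end{document}
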